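\documentclass[11pt,a4paper]{amsart}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{Critical $L$-values for 10 interpolated Ap\'ery-like sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that each of the nine sporadic Ap\'ery-like sequences of order three has a canonical interpolation whose value at $-1/2$ is an explicit multiple of a critical $L$-value of a newform of weight $4$. We also obtain a formula of this kind, in weight $6$, for the leading coefficients of the cellular integral $\sigma_8$. This answers two questions of Osburn and Straub.
\end{abstract}

\maketitle

\section{Introduction}
This paper evaluates some Ap\'ery-like sequences at the index $-1/2$. The model is the formula of Zagier \cite{Za} for the Ap\'ery numbers:
\begin{equation}\label{zagier}
\sum_{k=0}^{\infty}\binom{x}{k}^2\binom{x+k}{k}^2\bigg|_{x=-1/2}
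=\sum_{k=0}^{\infty}\frac{(\frac12)_k^4}{k!^4}=\frac{16}{\pi^2}\,L(f_8,2),
\end{equation}
where $f_8=\eta(2\tau)^4\eta(4\tau)^4$. Osburn and Straub \cite{OS} found analogues of weight $3$ for the six sporadic sequences of order two. They asked for analogues of weight $4$ for all nine sporadic solutions \cite{AZ}, \cite{Co1} of
\begin{equation}\label{rec}
(n+1)^3u_{n+1}=(2n+1)(an^2+an+b)u_n-n(cn^2+d)u_{n-1},\qquad u_0=1,
\end{equation}
and for an analogue of weight $6$ for the sequence $A_{\sigma_8}(n)$ of \cite{MOS}. Identities 1--9 answer the first question and Identity 10 answers the second. Identities 4, 5 and 7 are known or close to known results, as we indicate in each case. To our knowledge the other seven are new.

Adding a multiple of $\sin\pi x$ to an interpolation changes its value at $-1/2$ at will, so we first single out one interpolation. Call a function $g$ \emph{small} if it is continuous for $\Re x\ge-\frac12$, holomorphic in the interior, and satisfies
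\[
|g(x)|\le Ke^{K|x|}\quad(\Re x\ge-\tfrac12),\qquad
|g(x)|\le Ke^{\kappa|x|}\quad(\Re x=-\tfrac12)
\]
for some $K$ and some $\kappa<\pi/2$.

With $D=t\,d/dt$, the function $y(t)=\sum u_nt^n$ is annihilated by
\[
\mathcal L=D^3-t(2D+1)(aD^2+aD+b)+t^2(D+1)\bigl(c(D+1)^2+d\bigr).
\]
The singular points of $\mathcal L$ are $0$, $\infty$ and the roots of $1-2at+ct^2$. For each of the nine quadruples $(a,b,c,d)$, which are listed below, every root satisfies $|\arg t|<\pi/4$ or $|\arg(-t)|<\pi/4$. The exponents at infinity are $1$ and $1\pm\sqrt{-d/c}$, with $\sqrt{-d/c}\in\{0,\frac14,\frac13\}$. Hence $y(t)=O(|t|^{-2/3})$ at infinity in every sector.

\begin{lemma}\label{interp}
For each of the nine sequences there is exactly one function
\[ U(x)=U_+(x)+U_-(x)\cos\pi x \]
with $U_+$ and $U_-$ small and $U(n)=u_n$ for $n=0,1,2,\dots$
\end{lemma}

\begin{proof}
Suppose that such a function vanishes at $0,1,2,\dots$ Then $U_++U_-$ vanishes at the even integers and $U_+-U_-$ at the odd ones. Both are zero by Carlson's theorem \cite[\S5.8]{Ti}, which proves uniqueness.

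Let $\mathcal K$ be the path which comes from infinity along $\arg t=-\pi/4$, follows a small circle about $0$ counterclockwise, and leaves along $\arg t=\pi/4$. Put
\[ U_\pm(x)=\frac1{2\pi i}\int_{\mathcal K}y(\pm t)\,t^{-x-1}\,dt. \]
These functions are small, with $\kappa=\pi/4$. In Cauchy's integral for $u_n$, the upper and lower quarters of the circle can be pushed to infinity. This gives $u_n=U_+(n)+(-1)^nU_-(n)$.
\end{proof}

From now on $U$ denotes this function. Interpolation by Mellin transforms is studied in \cite{BV} and \cite{GZ}. Shrinking the circle in $\mathcal K$ we get
\begin{equation}\label{ray}
U\left(-\tfrac12\right)=\frac1\pi\,\Im\int_0^{e^{\pi i/4}\infty}y(t)\,\frac{dt}{\sqrt t}.
\end{equation}
If $\mathcal L$ has no negative singular point, which is the case when $c>0$, we can rotate the ray to the negative axis:
\begin{equation}\label{neg}
U\left(-\tfrac12\right)=\frac1\pi\int_0^\infty y(-w)\,\frac{dw}{\sqrt w}.
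\end{equation}

We write $q=e^{2\pi i\tau}$ and $\eta_k=\eta(k\tau)$, and we denote by $f[n]$ the coefficient of $q^n$ in $f$. For a cusp form $f$ we have
\begin{equation}\label{mellin}
\int_0^\infty f(iv)\,v^{s-1}\,dv=\frac{\Gamma(s)}{(2\pi)^s}\,L(f,s).
\end{equation}
Throughout, $p>3$ is a prime and $m=(p-1)/2$. As in \cite{OS}, each evaluation comes with a congruence for $u_m$ which involves the same newform, up to a quadratic twist. We include these congruences to explain the choice of the form, and claim no novelty for them.

\section{Identities for the six Almkvist--Zudilin sequences}
These are the sequences with $d=0$. We need the following newforms $f_N$ of weight $4$ on $\Gamma_0(N)$, taken from \cite{LM}:
\begin{align*}
f_8&=q-4q^3-2q^5+24q^7-11q^9-44q^{11}+22q^{13}+8q^{15}+\cdots,\\
f_{12}&=q+3q^3-18q^5+8q^7+9q^9+36q^{11}-10q^{13}-54q^{15}\\
&\qquad+18q^{17}-100q^{19}+24q^{21}+72q^{23}+\cdots,\\
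f_{20}&=q+4q^3+5q^5-16q^7-11q^9-60q^{11}+\cdots,\\
f_{24}&=q+3q^3+14q^5-24q^7+9q^9-28q^{11}-74q^{13}+42q^{15}+\cdots,\\
f_{32}&=q+8q^3-10q^5+16q^7+37q^9-40q^{11}-50q^{13}-80q^{15}+\cdots.
\end{align*}
All their coefficients of even index vanish.

The six generating functions have known parametrizations by eta quotients \cite{CV}, \cite{Co2}. After doubling $\tau$ they take the form
\[ y(\pm S^2)=Z,\qquad S\in q+q^3\mathbb Z[[q^2]],\quad Z\in1+q^2\mathbb Z[[q^2]], \]
for small $q$. We state the sign, $S$ and $Z$ in each proof. Following Beukers \cite{Be}, we consider
\[ f=Z\cdot q\frac{dS}{dq},\qquad\text{so that}\qquad
f\,\frac{dq}q=\sum_{n=0}^\infty(\pm1)^nu_nS^{2n}\,dS. \]

\begin{lemma}\label{mod}
We have $(\pm1)^mu_m\equiv f[p]\pmod p$. Suppose moreover that the sign is negative, that $c>0$, that $f$ is a cusp form, and that $S$ is positive for $0<q<1$ and tends to infinity as $q\to1$. Then
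\[ U\left(-\tfrac12\right)=\frac2\pi\,L(f,1). \]
\end{lemma}

\begin{proof}
The coefficient of $q^{p-1}dq$ in $S^{2n}dS=d(S^{2n+1})/(2n+1)$ is divisible by $p$ if $n<m$, equals $1$ if $n=m$, and vanishes if $n>m$. This gives the congruence. Under the further hypotheses, $y(-S^2)=Z$ holds on all of $0<q<1$ by analytic continuation. Substituting $w=S^2$ in \eqref{neg} we get $\frac2\pi\int_0^1f\,dq/q$, and we apply \eqref{mellin}.
\end{proof}

The form $f$ is identified in the same way in all six cases. The product $SZ$ is one of
\[ \eta_2^2\eta_{10}^2,\qquad \eta_2\eta_4\eta_6\eta_{12},\qquad \eta_4^2\eta_8^2,\qquad \eta_6^4, \]
which are cusp forms of weight $2$ on $\Gamma_0(N)$ for $N=20,24,32,36$ respectively \cite{MO}. Also $S=\prod_{k\mid N}\eta_k^{r_k}$ with $\sum r_k=0$, so $\sum kr_kE_2(k\tau)$ is a holomorphic modular form of weight $2$ on $\Gamma_0(N)$. Therefore
\begin{equation}\label{f}
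f=SZ\cdot\frac1{24}\sum_{k\mid N}kr_kE_2(k\tau)
\end{equation}
is a cusp form of weight $4$ on $\Gamma_0(N)$. By Sturm's bound \cite{St} it is determined by its coefficients up to $q^{12}$, $q^{16}$, $q^{16}$, $q^{24}$ respectively. Finally, $S$ is positive on $0<q<1$, and it tends to infinity as $q\to1$ when $\sum r_k/k<0$.

\subsection{Identity 1}
Let $(a,b,c,d)=(7,3,81,0)$, which gives the sequence $(\delta)$: $1,3,9,3,-279,\dots$ Then
\begin{equation}
U\left(-\tfrac12\right)=\frac2\pi\,L(f_{24},1),\qquad (-1)^mu_m\equiv f_{24}[p]\pmod p.
\end{equation}

\begin{proof}
We have $y(-S^2)=Z$ with
\[ S=\frac{\eta_6^2\eta_{12}^2}{\eta_2^2\eta_4^2},\qquad Z=\frac{\eta_2^3\eta_4^3}{\eta_6\eta_{12}}. \]
Here $N=24$ and $\sum r_k/k=-1$. The two factors in \eqref{f} are
\begin{gather*}
q-q^3-2q^5+q^9+4q^{11}-2q^{13}+2q^{15}+\cdots,\\
1+4q^2+20q^4+4q^6+52q^8+24q^{10}+20q^{12}+32q^{14}+\cdots.
\end{gather*}
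Their product agrees with $f_{24}$ up to $q^{16}$. So $f=f_{24}$, and Lemma~\ref{mod} applies.
\end{proof}

\subsection{Identity 2}
Let $(a,b,c,d)=(11,5,125,0)$, which gives the sequence $(\eta)$: $1,5,35,275,\dots$ Then
\begin{equation}
U\left(-\tfrac12\right)=\frac2\pi\,L(f_{20},1),\qquad (-1)^mu_m\equiv f_{20}[p]\pmod p.
\end{equation}

\begin{proof}
We have $y(-S^2)=Z$ with
\[ S=\frac{\eta_{10}^3}{\eta_2^3},\qquad Z=\frac{\eta_2^5}{\eta_{10}}. \]
Here $N=20$ and $\sum r_k/k=-6/5$. Expanding \eqref{f} up to $q^{12}$ gives $f=f_{20}$, and Lemma~\ref{mod} applies.
\end{proof}

\subsection{Identity 3}
Let $(a,b,c,d)=(12,4,16,0)$, which gives the sequence $(\epsilon)$: $1,4,40,544,\dots$ Then
\begin{equation}
U\left(-\tfrac12\right)=\frac2\pi\,L(f_{32},1),\qquad (-1)^mu_m\equiv f_{32}[p]\pmod p.
\end{equation}

\begin{proof}
The parametrization is
\[ y\left(\frac{\eta_1^8\eta_8^8}{\eta_2^8\eta_4^8}\right)=\frac{\eta_2^6\eta_4^6}{\eta_1^4\eta_8^4}. \]
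Replacing $q$ by $-q^2$ we get $y(-S^2)=Z$ with
\[ S=\frac{\eta_4^8\eta_{16}^4}{\eta_2^4\eta_8^8},\qquad Z=\frac{\eta_2^4\eta_8^{10}}{\eta_4^6\eta_{16}^4}. \]
Here $N=32$ and $\sum r_k/k=-3/4$. Expanding \eqref{f} up to $q^{16}$ gives $f=f_{32}$, and Lemma~\ref{mod} applies.
\end{proof}

\subsection{Identity 4}
Let $(a,b,c,d)=(10,4,64,0)$, which gives the Domb numbers $(\alpha)$: $1,4,28,256,\dots$ Then
\begin{equation}
U\left(-\tfrac12\right)=\frac8\pi\,L(f_8,1),\qquad (-1)^mu_m\equiv f_8[p]\pmod p.
\end{equation}
In this case $U(x)$ is the moment $W_4(2x)$ of the four-step random walk, and the evaluation can also be read off from \cite{BSW} and \cite{RWZ}.

\begin{proof}
We have $y(-S^2)=Z$ with
\[ S=\frac{\eta_4^3\eta_{12}^3}{\eta_2^3\eta_6^3},\qquad Z=\frac{\eta_2^4\eta_6^4}{\eta_4^2\eta_{12}^2}. \]
Here $N=24$ and $\sum r_k/k=-1$. Expanding \eqref{f} up to $q^{16}$ gives $f=f_8(\tau)+9f_8(3\tau)$. Hence $L(f,1)=4L(f_8,1)$, and Lemma~\ref{mod} applies.
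\end{proof}

\subsection{Identity 5}
Let $(a,b,c,d)=(17,5,1,0)$, which gives the Ap\'ery numbers $(\gamma)$: $1,5,73,1445,\dots$ Then
\begin{equation}\label{apery}
U\left(-\tfrac12\right)=\frac8\pi\,L(f_8\otimes\chi_{-4},1),\qquad u_m\equiv f_8[p]\pmod p.
\end{equation}
This is a variant of \eqref{zagier}, for a different interpolation; compare \cite{GZ}. The congruence and the form $f$ below are due to Beukers \cite{Be}.

\begin{proof}
We have $y(S^2)=Z$ with
\[ S=\frac{\eta_2^6\eta_{12}^6}{\eta_4^6\eta_6^6},\qquad Z=\frac{\eta_4^7\eta_6^7}{\eta_2^5\eta_{12}^5}. \]
Here $N=24$, and expanding \eqref{f} up to $q^{16}$ gives $f=f_8(\tau)-9f_8(3\tau)$. This proves the congruence.

For the evaluation we apply Lemma~\ref{mod} to the series $-iS(iq)$ and $Z(iq)$, for which the sign is negative. The product expansion shows that $-iS(iq)>0$ for $0<q<1$. This function tends to infinity as $q\to1$, because $\sum r_k\gcd(k,4)^2/k=-8$ and so $S$ has a pole at the cusp $1/4$. The form $f$ is replaced by
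\[ -if(iq)=(f_8\otimes\chi_{-4})(\tau)+9(f_8\otimes\chi_{-4})(3\tau), \]
whose $L$-value at $1$ is $4L(f_8\otimes\chi_{-4},1)$.
\end{proof}

\subsection{Identity 6}
Let $(a,b,c,d)=(9,3,-27,0)$, which gives the sequence $(\zeta)$: $1,3,27,309,\dots$ Then
\begin{equation}
U\left(-\tfrac12\right)=\frac{\sqrt3}\pi\,L(f_{12}\otimes\chi_{-3},1),\qquad u_m\equiv f_{12}[p]\pmod p.
\end{equation}

\begin{proof}
We have $y(S^2)=Z$ with
\[ S=\frac{\eta_2^3\eta_{18}^3}{\eta_6^6},\qquad Z=\frac{\eta_6^{10}}{\eta_2^3\eta_{18}^3}. \]
Here $N=36$, and expanding \eqref{f} up to $q^{24}$ gives $f=f_{12}(\tau)-9f_{12}(3\tau)$. This proves the congruence.

All singular points of $\mathcal L$ are real, so in \eqref{ray} we may use any path from $0$ to $\infty$ in the upper half-plane. We claim that $t=S^2$, with $q=e^{\pi i/3}\rho$ and $0<\rho<1$, is such a path. Put $h=3+\eta_2^3/\eta_{18}^3$. Jacobi's series for $\eta^3$ shows that $h\in q^{-2}\mathbb Z[[q^6]]$, and Ramanujan's identity of level $9$ (see \cite{Co2}) reads
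\[ \frac1{S^2}=(h-3)+9+\frac{27}{h-3}. \]
On our path $h=e^{-2\pi i/3}H$, where $H=h(\rho)>3$, and $H\to3$ as $\rho\to1$. Hence
\[ \Im\frac1t=-\frac{\sqrt3}2H\left(1-\frac{27}{H^2+3H+9}\right)<0, \]
and $1/t\to0$ as $\rho\to1$. This proves the claim.

Along the path $\sqrt t=S$. For odd $n$ we have $\sin(\pi n/3)=\frac{\sqrt3}2\chi_{-3}(n)$. Therefore
\[
U\left(-\tfrac12\right)=\frac2\pi\int_0^1\Im f(e^{\pi i/3}\rho)\,\frac{d\rho}\rho
=\frac{\sqrt3}\pi\int_0^1\sum_{n=1}^\infty\chi_{-3}(n)f_{12}[n]\rho^n\,\frac{d\rho}\rho,
\]
and we apply \eqref{mellin}.
\end{proof}

\section{Identities for Cooper's sequences and a cellular integral}
For the remaining sequences we start from hypergeometric sums. In Identities 8 and 9 we let the summation index become a complex variable $z$. A telescoping relation of WZ type remains true after such a shift of the index, as in \cite{Gu}.

We put $F(\lambda)={}_2F_1(\frac12,\frac12;1;\lambda)$, and we let $\theta_2,\theta_3,\theta_4$ be Jacobi's theta constants with nome $e^{-\pi v}$. For $\lambda=\theta_2^4/\theta_3^4$ and $v>0$ we have the classical formulas
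\begin{equation}\label{theta}
\begin{gathered}
F(\lambda)=\theta_3^2,\qquad F(1-\lambda)=v\theta_3^2,\qquad d\lambda=-\pi\lambda\theta_4^4\,dv,\\
\theta_2\theta_3\theta_4=2\eta(iv)^3,\qquad \theta_4=\eta(iv/2)^2/\eta(iv).
\end{gathered}
\end{equation}
We use them to convert moments of $F$ into $L$-values, as is done in \cite{RWZ}.

\subsection{Identity 7}
Let $(a,b,c,d)=(6,2,-64,4)$, which gives Cooper's sequence $s_{10}$, namely $u_n=\sum_k\binom nk^4$. Then $U(x)=\sum_{k\ge0}\binom xk^4$, and hence, by \eqref{zagier},
\begin{equation}\label{s10}
U\left(-\tfrac12\right)=\frac{16}{\pi^2}\,L(f_8,2),\qquad u_m\equiv f_8[p]\pmod p.
\end{equation}

\begin{proof}
Let $\Re x\ge-\frac12$. On $|\varphi|<\pi$, the function
\[ (1+e^{i\varphi})^x=\left(2\cos\tfrac\varphi2\right)^xe^{ix\varphi/2} \]
lies in $L^{4/3}$ and has Fourier coefficients $\binom xk=O(k^{-1/2})$. Its fourfold periodic convolution is continuous by Young's inequality. Evaluating it at $0$ gives
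\[
\sum_{k=0}^\infty\binom xk^4=I_0(x)+2I_1(x)\cos\pi x,
\]
where
\[
I_j(x)=\frac1{(2\pi)^3}\int\prod_{l=1}^4\left(2\cos\tfrac{\varphi_l}2\right)^xd\varphi_1\,d\varphi_2\,d\varphi_3
\]
is taken over $|\varphi_l|<\pi$ with $\varphi_1+\dots+\varphi_4=2\pi j$. Since $|I_j(x)|\le16^{\Re x+1/2}I_j(-\frac12)$, both functions are small. So the sum is $U(x)$.

The congruence follows from \eqref{apery} and
\begin{equation}\label{binom}
\binom{m+k}k\equiv(-1)^k\binom mk\pmod p,\qquad 0\le k\le m.\qedhere
\end{equation}
\end{proof}

\subsection{Identity 8}
Let $(a,b,c,d)=(13,4,-27,3)$, which gives Cooper's sequence $s_7$: $1,4,48,760,\dots$ Then
\begin{equation}
U\left(-\tfrac12\right)=\frac{64}{\pi^3}\,L(f_8,3),\qquad (-1)^mu_m\equiv f_8[p]\pmod p.
\end{equation}

\begin{proof}
We start from the known formula (see \cite{Zu})
\[ u_n=\sum_{k=0}^n(-1)^{n-k}\binom{3n+1}{n-k}\binom{n+k}k^3. \]
Since $3m+1=p+m$, the congruence follows from \eqref{binom} and \eqref{s10}.

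Put $\beta=(x+1)/2$ and
\begin{align*}
T(x,z)&=\frac{\Gamma(3x+2)}{\Gamma(x+1)^3}\cdot\frac{\Gamma(z-x)\,\Gamma(z+x+1)^3}{\Gamma(z+2x+2)\,\Gamma(z+1)^3},\\
W(x,v)&=\frac{\Gamma(3x+2)}{\Gamma(x+1)^3}\cdot\frac{\Gamma(\beta+iv)^3\,\Gamma(\beta-iv)^3}{\Gamma(3\beta+iv)\,\Gamma(3\beta-iv)}.
\end{align*}
By the reflection formula,
\begin{equation}\label{WT}
W(x,v)=-\frac{\pi^2\sin\pi(z-x)}{\sin^3\pi z}\,T(x,z),\qquad z=-\beta+iv.
\end{equation}
The function $T(n,z)$ is rational in $z$ and is $O(z^{-2})$. Its poles to the right of $\Re z=-(n+1)/2$ are $0,1,\dots,n$, and the residues there add up to $u_n$. So $u_n=-\frac1{2\pi}\int T(n,-\beta+iv)\,dv$. By \eqref{WT} this says that $u_n=V_+(n)+(-1)^nV_-(n)$, where
\[
V_+(x)=\frac1{4\pi^3}\int_{-\infty}^\infty W(x,v)\cosh2\pi v\,dv,\qquad
V_-(x)=\frac1{4\pi^3}\int_{-\infty}^\infty W(x,v)\,dv.
\]
We show that $V_+$ and $V_-$ are small.

For $\Re w\ge\frac14$, Stirling's formula gives
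\[ \log|\Gamma(w)|=(\Re w-\tfrac12)\log(1+|w|)-\tfrac\pi2|\Im w|+O(\Re w). \]
Write $\beta=X+iY$ with $X\ge\frac14$. We have
\[ \frac{1+|\beta\pm iv|}{1+|3\beta\pm iv|}\le1+\frac{|\beta|}X,\qquad
\frac1{1+|\beta\pm iv|}\le\frac{1+|\beta|}{1+|v|}. \]
It follows that
\[
|W(x,v)|\le e^{O(X)}\left(1+\frac{|\beta|}X\right)^{6X}\left(\frac{1+|\beta|}{1+|v|}\right)^2
e^{\pi\max(|v|,3|Y|)-3\pi\max(|v|,|Y|)}.
\]
The last exponent is at most $3\pi|Y|-2\pi|v|$, so $V_+$ and $V_-$ converge and have exponential type in $\Re x\ge-\frac12$. It is also at most $0$, so $V_-$ grows polynomially on $\Re x=-\frac12$.

It remains to bound $V_+(x)$ for $x=-\frac12+i\xi$. By conjugation we may assume $\xi\ge0$. Since $W$ is even in $v$, we can replace $\cosh2\pi v$ by $e^{-2\pi v}=-e^{\pi ix}e^{2\pi iz}$. By \eqref{WT} the integrand is then $O(|z|^{-2})$ in $\Re z\ge-\frac14$, away from its poles $z=0,1,2,\dots$ Closing the contour to the right, we express $V_+$ through a shifted series:
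\begin{equation}\label{res}
V_+(x)=-\frac12\operatorname*{Res}_{z=0}\left[\frac{e^{\pi ix}\sin\pi(z-x)\,e^{2\pi iz}}{\sin^3\pi z}\sum_{k=0}^\infty T(x,z+k)\right].
\end{equation}
On $|z|=\frac18$ the first factor is bounded independently of $\xi$, and so is $\Gamma(3x+2)/\Gamma(x+1)^3$. With $r=k+\frac12$, the remaining factor of $T(x,z+k)$ is
\[ \frac{\Gamma(r-i\xi+z)\,\Gamma(r+i\xi+z)^3}{\Gamma(r+2i\xi+z+\frac12)\,\Gamma(r+z+\frac12)^3}. \]
Euler's product gives
\[
\frac{|\Gamma(r+i\xi)|^4}{|\Gamma(r+2i\xi)|\,\Gamma(r)^3}
=\prod_{j=0}^\infty\frac{\bigl(1+4\xi^2/(r+j)^2\bigr)^{1/2}}{\bigl(1+\xi^2/(r+j)^2\bigr)^2}\le1.
\]
Moreover $|\Gamma(w+z')|\asymp|\Gamma(w)|\,|w|^{\Re z'}$ for $\Re w\ge\frac12$ and $z'\in\{z,z+\frac12\}$. Hence $T(x,z+k)=O\bigl((1+\xi)^Kr^{-2}\bigr)$ for an absolute constant $K$. By \eqref{res}, $V_+$ grows polynomially on $\Re x=-\frac12$.

Lemma~\ref{interp} now gives $U(-\frac12)=V_+(-\frac12)$. We use
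\[ |\Gamma(\tfrac14+iv)\Gamma(\tfrac34+iv)|^2=\frac{2\pi^2}{\cosh2\pi v},\qquad
\frac{\Gamma(z)^2}{\Gamma(z+\frac12)^2}=\int_0^1\lambda^{z-1}F(1-\lambda)\,d\lambda \]
and Plancherel's theorem to get
\[
U\left(-\tfrac12\right)=\frac1{2\pi^2}\int_{-\infty}^\infty\left|\frac{\Gamma(\frac14+iv)}{\Gamma(\frac34+iv)}\right|^4dv
=\frac1\pi\int_0^1F(1-\lambda)^2\,\frac{d\lambda}{\sqrt\lambda}.
\]
By \eqref{theta} and \eqref{mellin} this equals
\[ \int_0^\infty v^2\theta_2^2\theta_3^2\theta_4^4\,dv=4\int_0^\infty v^2f_8(iv/4)\,dv=\frac{64}{\pi^3}\,L(f_8,3).\qedhere \]
\end{proof}

\subsection{Identity 9}
Let $(a,b,c,d)=(14,6,192,-12)$, which gives Cooper's sequence $s_{18}$: $1,6,54,564,\dots$ Then
\begin{equation}
U\left(-\tfrac12\right)=\frac6{\pi^2}\,L(f_{24},2),\qquad u_m\equiv f_{24}[p]\pmod p.
\end{equation}

\begin{proof}
We compare this sequence with the one in Identity 1, whose terms, generating function and operator we mark with a star. We write both operators in the variable $w=-t$. Put $C(z)=\Gamma(4z+1)/\Gamma(z+1)^4$ and
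\begin{align*}
G(z)&=\frac{C(z)\,w^{3z}}{(1+12w)^{2z+1/2}},& H(z)&=27(1+4w)\,z^3G(z),\\
G^*(z)&=\frac{C(z)\,w^{3z}}{(1+3w)^{4z+1}},& H^*(z)&=27(1-w)(1+3w)\,z^3G^*(z).
\end{align*}
Then
\begin{equation}\label{wz}
\mathcal L\,G(z)=H(z)+H(z+1),\qquad \mathcal L^*G^*(z)=H^*(z)-H^*(z+1).
\end{equation}
Indeed $(z+1)^3C(z+1)=4(4z+1)(4z+2)(4z+3)C(z)$. So, after division by $G(z)$ or $G^*(z)$, these are identities of rational functions of $z$ and $w$, which are checked by differentiation.

For $w>0$ define, with $\Re z=-\frac1{12}$ on the path,
\[
B(w)=-\frac1{2\pi i}\int\frac\pi{\sin\pi z}\,G(z)\,dz,\qquad
B^*(w)=\frac1{2\pi i}\int\frac{\pi^2}{\sin^2\pi z}\,G^*(z)\,dz.
\]
The functions $H(z)/\sin\pi z$ and $H^*(z)/\sin^2\pi z$ are holomorphic and decay exponentially in the strip $-\frac1{12}\le\Re z\le\frac{11}{12}$. So \eqref{wz} gives $\mathcal LB=0$ and $\mathcal L^*B^*=0$. Moving the path past $z=0$, and using $C(0)=1$ and $C'(0)=0$, we find
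\[ B(w)=1+o(1),\qquad B^*(w)=-3\log w+o(1)\qquad(w\to0). \]
Both operators have exponents $0,0,0$ at the origin, so a solution which tends to $0$ there is zero. Hence $B(w)=y(-w)$.

Let $S$ and $Z$ be as in Identity 1. Since $S^2$ is a modular function and $Z$ has weight $2$, each of $Z$, $\tau Z$ and $\tau^2Z$ is a solution of $\mathcal L^*$ as a function of $w=S^2$. At $\tau=iv$ we have $\log w=-4\pi v+o(1)$ as $v\to\infty$. Hence $B^*(S^2)=12\pi vZ$, first for large $v$ and then for all $v>0$ by analytic continuation. As $Z\,dS=f_{24}\,dq/q$, we obtain
\begin{equation}\label{Bstar}
\int_0^\infty B^*(w)\,\frac{dw}{\sqrt w}=48\pi^2\int_0^\infty vf_{24}(iv)\,dv=12\,L(f_{24},2).
\end{equation}

On $\Re z=-\frac1{12}$ we have two absolutely convergent beta integrals. By the reflection and duplication formulas they are
\begin{align*}
\int_0^\infty G(z)\,\frac{dw}{\sqrt w}&=\frac{C(z)\Gamma(3z+\frac12)\Gamma(-z)}{12^{3z+1/2}\,\Gamma(2z+\frac12)}
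=-\frac\pi{\sin\pi z}\cdot\frac{M(z)}{\sqrt{12}},\\
\int_0^\infty G^*(z)\,\frac{dw}{\sqrt w}&=\frac{C(z)\Gamma(3z+\frac12)\Gamma(z+\frac12)}{3^{3z+1/2}\,\Gamma(4z+1)}
=\frac{\pi M(z)}{\sqrt3},
\end{align*}
with the same function
\[ M(z)=\frac{C(z)\,\Gamma(3z+\frac12)}{1728^z\,\Gamma(2z+\frac12)\,\Gamma(z+1)}. \]
Now \eqref{neg}, Fubini's theorem and \eqref{Bstar} give
\[
U\left(-\tfrac12\right)=\frac1\pi\int_0^\infty B(w)\,\frac{dw}{\sqrt w}
=\frac1{2\pi^2}\int_0^\infty B^*(w)\,\frac{dw}{\sqrt w}=\frac6{\pi^2}\,L(f_{24},2).
\]

For the congruence, \eqref{wz} at the integers shows that $y(-w)=\sum_{k\ge0}(-1)^kG(k)$ and $y^*(-w)=\sum_{k\ge0}G^*(k)$. Taking coefficients,
\[
u_n=\frac{12^n(\frac12)_n}{n!}\sum_{k\le n/3}\frac{(-n)_{3k}(\frac12)_k}{27^k\,k!^3\,(\frac12-n)_k},\qquad
u_n^*=3^n\sum_{k\le n/3}\frac{(-n)_{3k}(n+1)_k}{27^k\,k!^4}.
\]
For $n=m\equiv-\frac12\pmod p$ the two sums agree term by term modulo $p$. Also $4^m(\frac12)_m/m!\equiv(-1)^m$. So $u_m\equiv(-1)^mu_m^*\equiv f_{24}[p]$.
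\end{proof}

\subsection{Identity 10}
Let $g=\eta(2\tau)^{12}$, the newform of weight $6$ and level $4$, and let
\[
A_{\sigma_8}(x)=\sum_{\substack{k_1,k_2,k_3,k_4\ge0\\k_1+k_2=k_3+k_4}}\ \prod_{j=1}^4\binom x{k_j}\binom{x+k_j}{k_j}.
\]
Then
\begin{equation}
A_{\sigma_8}\left(-\tfrac12\right)=\frac{32}{\pi^2}\,L(g,2).
\end{equation}
At the integers this sum gives the leading coefficients $1,33,8929,\dots$ of the cellular integral $\sigma_8$, and $A_{\sigma_8}(m)\equiv g[p]\pmod{p^2}$; both facts are proved in \cite{MOS}. This sequence is not one of the nine, and we interpolate it by its binomial sum, as in \cite{OS}.

\begin{proof}
The series converges absolutely for every $x$, because $\binom xk\binom{x+k}k=O(1/k)$. At $x=-\frac12$ this product equals $(-1)^k(\frac12)_k^2/k!^2$. So $A_{\sigma_8}(-\frac12)$ is the sum of the squares of the Taylor coefficients of $F^2$. By Parseval's formula,
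\[ A_{\sigma_8}\left(-\tfrac12\right)=\frac1{2\pi i}\oint_{|\lambda|=1}F(\lambda)^2F(1/\lambda)^2\,\frac{d\lambda}\lambda. \]
The integrand is holomorphic in the unit disc cut along $[0,1]$, and grows only like a power of a logarithm at $0$ and $1$. On the lower and upper sides of the cut we have, respectively,
\[ F(1/\lambda)=\sqrt\lambda\,\bigl(F(\lambda)\pm iF(1-\lambda)\bigr). \]
Collapsing the circle onto the cut and using \eqref{theta}, we get
\[
A_{\sigma_8}\left(-\tfrac12\right)=\frac2\pi\int_0^1F(\lambda)^3F(1-\lambda)\,d\lambda
=32\int_0^\infty v\,\eta(iv)^{12}\,dv.
\]
By \eqref{mellin} this is $32L(g,2)/\pi^2$.
\end{proof}

\subsection*{Conclusion}
A single rule of interpolation produces a critical $L$-value of weight $4$ for all nine sporadic sequences of order three. Together with \cite{OS}, this attaches a critical $L$-value to each of the fifteen sporadic sequences. For the Ap\'ery numbers, the values at the other half-integers involve quasiperiods of $f_8$ \cite{GZ}. We expect the same for the other eight sequences, but we have not proved it.

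\end{document}
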